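# Maximal functions and square functions for arbitrary flags on homogeneous groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Lee, Li and Wick proved that the square function, the area integral and the maximal functions of the flag $\mathbb R^{n+m}\supset\mathbb R^m$ have equivalent $L^1$ norms. We prove this equivalence in $L^p(w)$, for all $0<p<\infty$ and all Muckenhoupt weights, for every finite generating family of dilation-invariant normal subgroups of any homogeneous group. The subgroups need not be nested and need not commute.

## 1. Introduction

### 1.1 Previous results

The main theorem of Han–Lee–Li–Wick (Mem. Amer. Math. Soc. 279, 2022) has two parameters, $p=1$ and no weight. The authors remark without proof that it extends to $p<1$. The best related results known to me, cited from memory, are the following.

* **One parameter.** The theory is due to Fefferman–Stein, to Folland–Stein and Głowacki on homogeneous groups, and to Strömberg–Torchinsky with weights.
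* **Direct products.** The equivalence is due to Gundy–Stein and Merryfield, and to Sato with weights. Cowling–Fan–Li–Yan proved it for $H^1$ on products of stratified groups.
* **Flag structures.** Chen–Cowling–Lee–Li–Ottazzi proved it for $H^1$ on the Heisenberg group with its centre. Wang–Wu treated a three-parameter structure on certain groups of step two, and there is related work on "twisted" Euclidean structures.
* **Square function theories.** Hardy spaces defined by square functions were studied by Han–Lu–Sawyer, by Han–Lin–Wu (weighted flags), and by Han–Lin–Lu–Ruan–Sawyer and Hejna–Nagel–Ricci (several homogeneities).
* **General flags on homogeneous groups.** Nagel–Ricci–Stein–Wainger (Rev. Mat. Iberoam. 28, 2012) and Głowacki developed the theory for $1<p<\infty$. I know of no maximal characterisation for $p\le1$ in this setting.

In every multiparameter maximal characterisation on this list, the averaging operators of different parameters commute. This fails for general flags, for example for the lower central series of any group of step at least three.

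### 1.2 Setting

Let $G$ be a connected, simply connected nilpotent Lie group. Let $N_1,\dots,N_k$ be nontrivial closed connected normal subgroups with $G=N_1\cdots N_k$. Each $N_i$ carries dilations $\delta_t$, that is, automorphisms given in exponential coordinates by $\operatorname{diag}(t^{d_\alpha})$ with all $d_\alpha\ge1$. We assume:

> For $i\ne m$, either $N_i$ and $N_m$ commute elementwise, or their dilations are restrictions of one family of dilations of $G$.

This covers every generating family of dilation-invariant connected normal subgroups of a homogeneous group. It also covers every spanning family of subspaces of $\mathbb R^d$, each with its own anisotropic dilations.

Let $|\cdot|$ be the Euclidean norm in exponential coordinates, so that $|\delta_tu|\le t|u|$ for $t\le1$. Let $\mathbb B_i\subset N_i$ be the open unit ball, and put $\mathbf N=\prod N_i$ and $\mathbb B=\prod\mathbb B_i$. For a function or measure $\theta$ on $N_i$, let $\theta_s$ be its push-forward under $\delta_s$, and set
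$$T_yf(x)=f(xy),\qquad \langle\theta\rangle_sf(x)=\int_{N_i}f(x\,\delta_su)\,\theta(u)\,du .$$
Then $T_yT_z=T_{yz}$ and $\langle\theta\rangle_s\langle\theta'\rangle_s=\langle\theta*\theta'\rangle_s$. The unit mass at $y$ is denoted $\iota_y$.

For $t\in[0,\infty)^k$, with $\delta_0u=e$, define
$$\pi_tu=(\delta_{t_1}u_1)\cdots(\delta_{t_k}u_k),\qquad R_t=\pi_t(\mathbb B),$$
$$E_tF(x)=\frac1{|\mathbb B|}\int_{\mathbb B}F(x\pi_tu)\,du,\qquad \mathrm{Op}_t(a)f(x)=\int_{\mathbf N}f(x\pi_tu)\,a(u)\,du .$$
Here $a\in\mathcal S(\mathbf N)$, with seminorms $\|a\|_n=\max_{|\beta|\le n}\sup(1+|u|)^n|\partial^\beta a|$. These operators act on $\mathcal S'(G)$.

Write $\mathbf 1=(1,\dots,1)$. In suitable polynomial coordinates $\pi_{\mathbf 1}$ is a linear projection: use Malcev coordinates on $N_i$ through $N_i\cap N_1\cdots N_{i-1}$ and induct on $i$. So if $t>0$, meaning that all $t_i>0$, the kernel of $\mathrm{Op}_t(a)$ lies in $\mathcal S(G)$ and depends continuously on $a$.

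**Weights.** We write $w\in\mathbf A_q$ if, for each $i$, the functions $u\mapsto w(xu)$ are Muckenhoupt $A_q$ weights on $N_i$, uniformly for almost every $x$. Put $\mathbf A_\infty=\bigcup_{q>1}\mathbf A_q$.

**Maximal functions.** Take any $\phi^i\in\mathcal S(N_i)$ of integral one and any aperture $\lambda_0>0$. Put $\Phi_t=\langle\phi^1\rangle_{t_1}\cdots\langle\phi^k\rangle_{t_k}$ and
$$M^+f=\sup_{t>0}|\Phi_tf|,\qquad M^*f(x)=\sup_{t>0,\ y\in R_{\lambda_0t}}|\Phi_tf(xy)|,\qquad \mathcal G_nf=\sup_{t>0,\ \|a\|_n\le1}|\mathrm{Op}_t(a)f| .$$

**Square functions.** Let $(\Lambda,\mu)$ be $(0,\infty)$ with $dt/t$, or $2^{\mathbb Z}$ with counting measure. We also write $\mu$ for the product measure on $\Lambda^k$. Let $\mathcal S_0$ be the space of Schwartz functions all of whose moments vanish.

A *Calderón system* on $N_i$ is a family of mean-zero functions $\psi^\gamma\in\mathcal S(N_i)$ for which there are $\tilde\psi^\gamma\in\mathcal S_0(N_i)$ with
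$$\int_\Lambda\widehat\zeta(\delta_t\xi)\,d\mu(t)=1\quad(\xi\neq0),\qquad\text{where }\ \zeta=\int\tilde\psi^\gamma*\psi^\gamma\,d\gamma. \tag{1.1}$$
The hat is the Euclidean Fourier transform, so (1.1) is the usual formula $\int\zeta_t\,d\mu=\iota_e$. The parameter $\gamma$ ranges over a compact metric space with a finite measure, often a single point, and both families are continuous in $\gamma$. Lemma 5 shows that such systems always exist.

Given a system on each $N_i$, put
$$\Psi^\gamma_t=\langle\psi^{1,\gamma_1}\rangle_{t_1}\cdots\langle\psi^{k,\gamma_k}\rangle_{t_k},\qquad U_t=\Big(\int|\Psi_t^\gamma f|^2d\gamma\Big)^{1/2},$$
$$g_\psi f=\Big(\int_{\Lambda^k}U_t^2\,d\mu\Big)^{1/2},\qquad S_\psi f=\Big(\int_{\Lambda^k}E_t(U_t^2)\,d\mu\Big)^{1/2}.$$

Square functions do not see constants, so a condition at infinity is necessary. Put $\mathcal N_nf(t)=\sup_{\|a\|_n\le1}|\mathrm{Op}_t(a)f(e)|$. We say that $f$ *vanishes at infinity* if, for some $n$, $\mathcal N_nf(t)\to0$ as $\max t_i\to\infty$ with $t\ge\mathbf 1$.

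### 1.3 The result

**Theorem.** *Let $0<p<\infty$ and $w\in\mathbf A_\infty$, and let $n$ be sufficiently large.*

1. *For every $f\in\mathcal S'(G)$,*
$$\|M^+f\|_{L^p(w)}\approx\|M^*f\|_{L^p(w)}\approx\|\mathcal G_nf\|_{L^p(w)} .$$
*The supremum in $M^+$ may be restricted to dyadic $t$. If these quantities are finite, then $f$ vanishes at infinity.*

2. *If $f$ vanishes at infinity, in particular if $f\in L^\sigma(G)$ for some $1\le\sigma<\infty$, then*
$$\|g_\psi f\|_{L^p(w)}\approx\|S_\psi f\|_{L^p(w)}\approx\|M^+f\|_{L^p(w)} .$$

The theorem of Han–Lee–Li–Wick is the case $G=N_1=\mathbb R^{n+m}$, $N_2=\mathbb R^m$, $p=1$, $w=1$, $f\in L^1$.

The main new feature is that the parameters need not commute, so all flags of Nagel–Ricci–Stein–Wainger are covered. To my knowledge the theorem is also new for general arrangements of subspaces of $\mathbb R^d$. It also extends the Euclidean and Heisenberg flag equivalences to all $p$ and all $w\in\mathbf A_\infty$. Atomic and Riesz transform characterisations are not treated here.

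### 1.4 Quoted results and credits

Let $M_iF(x)=\sup_{s>0}|\mathbb B_i|^{-1}\int_{\mathbb B_i}|F(x\delta_su)|\,du$ and $\mathcal M=M_1\cdots M_k$. We use three classical one-parameter facts. The first two are the weighted maximal and Littlewood–Paley inequalities on a homogeneous group, applied on each coset $xN_i$. In them, $w\in\mathbf A_q$ and $1<q,\sigma<\infty$.

* **(F1)** $M_i$ is bounded on $L^q(w)$, on $L^{q'}(w^{1-q'})$ and on $L^q(w;L^\sigma(\mu))$.
* **(F2)** If $\theta\in C_c^\infty(N_i)$ has mean zero, then $F\mapsto(\langle\theta\rangle_{2^{-l}}F)_{l\in\mathbb Z}$ is bounded from $L^q(w;\ell^2)$ to $L^q(w;\ell^2(\ell^2))$.
* **(F3)** $N_i$ has a subadditive homogeneous norm $\|\cdot\|$ (Hebisch–Sikora).

Several ideas are borrowed. Lemma 4 is a version of the Fefferman–Stein lemma on changing approximate identities. Lemma 7 follows the method of Strömberg–Torchinsky and Rychkov. Section 5 uses martingale arguments of Burkholder–Gundy and Garsia, and Lemma 10(c) is a weighted martingale form of Merryfield's lemma. Brossard used related martingale methods in two parameters.

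Sections 2–4 compare maximal functions with each other, and square functions with each other. Sections 6 and 7 pass between the two classes, one parameter at a time. The key point is that a commutator is small unless its two scales are comparable. Each commutator therefore makes one parameter summable.

## 2. A calculus of bumps

Call $A=\mathrm{Op}_t(a)$ a *bump of scale $t$*. Let $\|A\|_{t,n}$ be the infimum of $\|a\|_n$ over all amplitudes $a$ representing $A$. We write $A=O_t(c)$ if $\|A\|_{t,n}\le C_nc$ for every $n$. Constants never depend on scales. The integer $n'$ depends on $n$ and on fixed data, and may change from line to line.

An *$i$-letter of scale $s>0$* is an operator $\langle\theta\rangle_s$ with $\theta$ in a fixed bounded subset of $\mathcal S(N_i)$. A *word* is a product of a bounded number of letters. Its scale is $t$, where $t_i$ is the largest scale of its $i$-letters, or $0$ if there are none.

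**Reordering.** Call a family of measure-preserving bijections *tame* if the maps and their inverses are polynomials with uniformly bounded degrees and coefficients. Composition with tame maps is uniformly continuous on $\mathcal S$.

For $i\ne m$ and $s,s'\ge0$ there is a tame map $\sigma:(u,v)\mapsto(u',v')$ of $N_i\times N_m$ with
$$\delta_su\ \delta_{s'}v=\delta_{s'}v'\ \delta_su'.$$
If the subgroups commute or $ss'=0$, take the identity. Otherwise take
$$\sigma(u,v)=(u,zvz^{-1}),\quad z=\delta_{s/s'}u,\qquad\text{if }s\le s',$$
$$\sigma(u,v)=(z^{-1}uz,v),\quad z=\delta_{s'/s}v,\qquad\text{if }s>s'.$$
These maps preserve measure because conjugations are unipotent.

Replacing $z$ by its scalar multiple $\tau z$, $0\le\tau\le1$, gives tame maps $\sigma_\tau$ joining the identity to $\sigma$. The coefficients of $\partial_\tau\sigma_\tau^{-1}$ are $O(\min(s/s',s'/s))$. Hence, also when $a$ depends on further variables,
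$$\|a\circ\sigma^{-1}-a\|_n\le C\min(s/s',s'/s)\,\|a\|_{n'}. \tag{2.1}$$
By successive swaps, the factors of $\pi_tu$ can be put in any order at the cost of a tame change of variables.

**Lemma 1.** *Let $A$ be a bump of scale $t$ and $\Theta=\langle\theta\rangle_s$ an $i$-letter. Let $t'$ be $t$ with $t_i$ replaced by $\max(t_i,s)$.*

*(a) $\|A\Theta\|_{t',n}+\|\Theta A\|_{t',n}\le C\|A\|_{t,n'}$.*

*(b) If $s\le t_i$ and $\theta$ annihilates polynomials of degree less than $L$, then (a) holds with the extra factor $(s/t_i)^L$. Here $\theta$ may be a measure with bounded absolute moments.*

*(c) If $t_i=0$, then*
$$\|[A,\Theta]\|_{t',n}\le C\max_{m:\,t_m>0}\min(s/t_m,t_m/s)\,\|A\|_{t,n'}.$$

*(d) A word of scale $t$ is $O_t(1)$. It is $O_t((s/t_i)^L)$ if it contains an $i$-letter of scale $s$ whose amplitude annihilates polynomials of degree less than $L$.*

*Proof.* For $A\Theta$, reorder so that $u_i$ is last, and let $a(u',u_i)$ be the amplitude. The amplitude of $A\Theta$ is
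$$\int a\big(u',u_i(\delta_{s/t_i}v)^{-1}\big)\theta(v)\,dv\quad(s\le t_i),\qquad \int a(u',v)\,\theta\big((\delta_{t_i/s}v)^{-1}u_i\big)\,dv\quad(s>t_i).$$
This gives (a). The map $z\mapsto a(u',u_iz^{-1})$ is smooth with values in $\mathcal S$, and its derivatives grow polynomially. Taylor's formula at $z=0$, with $|z|\le(s/t_i)|v|$, gives (b). For $\Theta A$, put $u_i$ first.

For (c), integrate $u_i$ out of $a$ to obtain $a'$. Then $A\Theta$ and $\Theta A$ have the same amplitude $a'\otimes\theta$, in two different orders. Apply (2.1) to each swap.

The first claim of (d) follows from (a). For the second, suppose $s<t_i$. Apply (b) to the given letter and the subword on the side of it that contains the largest $i$-letter. Then attach the remaining letters by (a). ∎

For $s,t>0$ put
$$\kappa(t,s)=\prod_i\max(1,t_i/s_i),\qquad \Delta(t,s)=\kappa(t,s)\kappa(s,t),$$
$$\rho_t(y)=\inf\{\lambda\ge1:y\in R_{\lambda t}\},\qquad m_tF=\sup_{\lambda\ge1}E_{\lambda t}F .$$
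Note that $\kappa(t,s)\le\kappa(t,t')\kappa(t',s)$, and that $\sup_t\int\Delta(t,s)^{-\epsilon}d\mu(s)<\infty$ for every $\epsilon>0$. Let $Q$ be the sum of the homogeneous dimensions of the $N_i$.

**Lemma 2.** *For $s,t>0$ and $F\ge0$,*
$$\rho_t(yz)\le C\rho_t(y)\rho_t(z),\quad \rho_t(y^{-1})\le C\rho_t(y),\quad\rho_s\le\kappa(t,s)\rho_t,\quad\rho_t(\pi_tu)\le1+|u|, \tag{2.2}$$
$$\|T_yA\|_{s,n}\le C\big(\rho_t(y)\Delta(s,t)\big)^{n'}\|A\|_{t,n'}, \tag{2.3}$$
$$m_tF(xy)\le C\rho_t(y)^Qm_tF(x),\qquad m_tF\le\mathcal MF,\qquad m_tF\le C\mathcal M(E_tF), \tag{2.4}$$
$$\int F(x\pi_tu)(1+|u|)^{-Q-1}du\le C\sum_{l\ge0}2^{-l}E_{2^lt}F(x)\le Cm_tF(x). \tag{2.5}$$

*Proof.* If $y,z\in R_t\cup R_t^{-1}$, then $y(\pi_tu)z=\pi_t(\sigma u)$ with $\sigma$ tame. To see this, absorb the factors of $y$ and $z$ one at a time, each time moving the corresponding variable to the first or last place. Consequently
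$$R_tR_t\cup R_t^{-1}\subset R_{Ct},\qquad T_yE_tT_zF\le CE_{Ct}F,\qquad\|T_yA\|_{t,n}\le C\|A\|_{t,n'} .$$

The inclusion, used at the scales $\lambda t$, gives the first two parts of (2.2). The other two follow from the definitions.

Rescaling an amplitude from $t$ to $s$ costs a power of $\Delta(s,t)$. To obtain (2.3), rescale to $2\rho_t(y)t$, translate, and rescale to $s$.

Next, $E_tF\le\lambda^QE_{\lambda t}F$ for $\lambda\ge1$. Enlarging scales by the factor $2\rho_t(y)$ gives the first part of (2.4), and the second part is immediate. For the third, average
$$E_{\lambda t}F=E_{\lambda t}T_{z^{-1}}T_zF\le CE_{C\lambda t}T_zF$$
over $z=\pi_tv$, $v\in\mathbb B$. Finally, (2.5) follows from $\{|u|<2^l\}\subset\delta_{2^l}\mathbb B$. ∎

We record two consequences of (2.3), for bumps of scale $t>0$:
$$|Af(x)|\le C\|A\|_{t,n'}\,\mathcal G_nf(xy)\qquad\text{if }\rho_t(y)\le C, \tag{2.6}$$
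$$|Af(y)|\le C\,\mathcal N_nf(t\vee\mathbf 1)\,\big(\rho_t(y)\kappa(\mathbf 1,t)\big)^{n'}\|A\|_{t,n'} . \tag{2.7}$$
Here $\vee$ is the coordinatewise maximum. For each $f\in\mathcal S'$, the function $\mathcal N_nf$ is locally bounded once $n$ is large.

**Lemma 3.** *If $f\in L^\sigma$ with $1\le\sigma<\infty$, or if $\mathcal G_nf\in L^p(w)$, then $f$ vanishes at infinity.*

*Proof.* By (2.6), $\mathcal N_{n'}f(t)\le C\inf_{R_t}\mathcal G_nf$. For $f\in L^\sigma$, (2.3) and (2.5) give $\mathcal N_{n'}f(t)\le C\inf_{R_t}\sum_l2^{-l}E_{2^lt}|f|$, and this sum has $L^\sigma$ norm at most $2\|f\|_\sigma$.

It therefore suffices to show that $w(R_t)\to\infty$, which includes the case $w=1$. As $t_i\to\infty$, the sets $R_{(1,\dots,t_i,\dots,1)}$ increase to $R_{\mathbf 1}N_i$. This set is open and is a union of cosets of $N_i$. It has infinite $w$-measure because $A_q$ weights on $N_i$ are not integrable. ∎

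## 3. Reproducing formulas

Let $Y_\alpha$ be the coordinate basis of the Lie algebra of $N_i$, and put
$$D_\alpha\theta=\partial_\tau|_{0}\,(\iota_{\exp\tau Y_\alpha}*\theta),\qquad D'_\alpha\theta=\partial_\tau|_0\,(\theta*\iota_{\exp\tau Y_\alpha}).$$
Then $D_\alpha(\theta*\theta')=(D_\alpha\theta)*\theta'$ and $(D'_\alpha\theta)*\theta'=\theta*D_\alpha\theta'$.

**Lemma 4.** *Let $\phi\in\mathcal S(N_i)$ have integral one. For $a\in\mathcal S(\mathbb R^d\times N_i)$ put $a^0=a$ and $a^{l+1}=a^l*(\iota_e-\phi_{2^{-l}})$, convolving in the last variable. Then for all $n$ and $L$,*
$$\|a^l\|_n\le C2^{-lL}\|a\|_{n'},\qquad a=\sum_{l\ge0}a^l*\phi_{2^{-l}} .$$

*Proof.* The Schwartz topology is generated by the seminorms $\|a\|'=\sup(1+|u'|)^n(1+\|u\|)^n|Da|$, where $D$ is a product of derivatives in $u'$ and of the $D_\alpha$. By (F3),
$$\|a*\nu\|'\le\|a\|'\int(1+\|v\|)^n\,d|\nu|(v).$$
For $\nu=\iota_e-\phi_{2^{-l}}$ the integral is at most $K+C_n2^{-l}$, where $K=1+\|\phi\|_1$. Hence $\|a^l\|_n\le C_nK^l\|a\|_{n'}$, with $K$ independent of $n$.

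Each factor has mean zero, so the Taylor argument of Lemma 1(b) gives $\|a^{l+1}\|_n\le C2^{-l}\|a^l\|_{n'}$. Apply this to the last $L'$ factors, and the previous bound to the others. We get $\|a^l\|_n\le C2^{-lL'}K^l\|a\|_{n'}$ for every $L'$. The series telescopes. ∎

Let $A=\mathrm{Op}_t(a)$ with $t$ dyadic. Apply Lemma 4 for $i=k$. Apply it to the resulting coefficients for $i=k-1$, after moving $u_{k-1}$ to the last place, and continue down to $i=1$. After rescaling by (2.3), we obtain for all $f\in\mathcal S'$
$$Af=\sum_{s\le t,\ s\text{ dyadic}}A^s\Phi_sf,\qquad\|A^s\|_{s,n}\le C\kappa(t,s)^{-L}\|a\|_{n'} . \tag{3.1}$$

**Lemma 5.** *If $\phi\in\mathcal S(N_i)$ has integral one, then $(D_\alpha\phi)_\alpha$ is a dyadic Calderón system.*

*Proof.* Every $h\in\mathcal S_0$ can be written as $\sum_\alpha D'_\alpha h_\alpha$, with $h_\alpha\in\mathcal S_0$ depending linearly and continuously on $h$. Indeed, the Fourier transform gives such a representation with the Euclidean derivatives $\partial_\beta$. Moreover $\partial_\beta=\sum_\alpha p_{\beta\alpha}D'_\alpha$ with polynomials $p_{\beta\alpha}$, and transposing gives $\partial_\beta\theta=\sum_\alpha D'_\alpha(p_{\beta\alpha}\theta)$.

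Choose $h\in\mathcal S_0$ with $\sum_{t\in2^{\mathbb Z}}\widehat h(\delta_t\xi)=1$ for $\xi\ne0$. Lemma 4 gives $h=\sum_l h^l*\phi_{2^{-l}}$, where $h^l\in\mathcal S_0$ tends rapidly to zero. Put
$$\tilde\psi^\alpha=\sum_l2^{ld_\alpha}(h^l_\alpha)_{2^l}\in\mathcal S_0 .$$
Then $\sum_\alpha\tilde\psi^\alpha*D_\alpha\phi=\sum_l(h^l*\phi_{2^{-l}})_{2^l}$. The functional $\zeta\mapsto\sum_t\widehat\zeta(\delta_t\xi)$ is continuous on $\mathcal S_0$ and invariant under dyadic dilations. So it takes the same value on this sum as on $h$, which proves (1.1). ∎

For given Calderón systems put $\tilde\Psi_s^\gamma=\langle\tilde\psi^{k,\gamma_k}\rangle_{s_k}\cdots\langle\tilde\psi^{1,\gamma_1}\rangle_{s_1}$.

**Lemma 6.** *If $f$ vanishes at infinity and $A$ is a bump of positive scale, then*
$$|Af(x)|\le\iint|A\tilde\Psi^\gamma_s\Psi^\gamma_sf(x)|\,d\gamma\,d\mu(s).$$

*Proof.* Fix $i$, and define $\theta$ by
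$$\widehat\theta(\xi)=1-\int_{s\le1}\widehat\zeta(\delta_s\xi)\,d\mu=\int_{s>1}\widehat\zeta(\delta_s\xi)\,d\mu,$$
the second formula holding for $\xi\neq0$. Then $\theta\in\mathcal S(N_i)$, $\int\theta=1$, and $\int_{\sigma<s\le\sigma'}\zeta_s\,d\mu=\theta_\sigma-\theta_{\sigma'}$ for $\sigma<\sigma'$ in $\Lambda$.

Let $W$ be a word. As $\sigma\to0$, $A\langle\theta\rangle_\sigma Wf(x)$ tends to $AWf(x)$, by Lemma 1(b) applied to $\theta-\iota_e$. As $\sigma\to\infty$ it tends to $0$, by Lemma 1(a) and (2.7). Hence
$$|AWf(x)|\le\iint|A\langle\tilde\psi^{i,\gamma}\rangle_s\langle\psi^{i,\gamma}\rangle_sWf(x)|\,d\gamma\,d\mu(s).$$
Use this successively for $i=k,\dots,1$. ∎

Put $\omega_L(t,s)=\kappa(s,t)^{1/k}\kappa(t,s)^L$. Let $\Theta_t=\langle\theta^1\rangle_{t_1}\cdots\langle\theta^k\rangle_{t_k}$ have mean-zero amplitudes. By Lemma 1(d), the word $\Theta_t\tilde\Psi^\gamma_s$ is $O_{s\vee t}\big(\min(t_i/s_i,(s_i/t_i)^L)\big)$ for every $i$ and $L$. Taking the geometric mean over $i$ and rescaling, we get
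$$\Theta_t\tilde\Psi_s^\gamma=O_s\big(\omega_L(t,s)^{-1}\big)\qquad\text{for every }L. \tag{3.2}$$

## 4. Comparisons within each class

From now on fix $0<r<1$ so small that $q=p/r>1$ and $w\in\mathbf A_q$. We consider two cases.

* **Case M.** Here $f\in\mathcal S'$, $\Lambda=2^{\mathbb Z}$, $U_t=|\Phi_tf|$ and $\Sigma_t=\{s\in\Lambda^k:s\le t\}$.
* **Case S.** Here $f$ vanishes at infinity, $U_t$ is as in §1.2, and $\Sigma_t=\Lambda^k$.

Put $U_t^{*b}(x)=\sup_yU_t(xy)\rho_t(y)^{-b}$, and write $U_t^*$ when $b=Q/r$.

**Lemma 7.** *In both cases, with $C$ independent of $f$,*
$$U_t^*(x)^r\le C\int\Delta(t,s)^{-r/k}\,m_s(U_s^r)(x)\,d\mu(s).$$

*Proof.* By (3.1) in Case M, and by Lemma 6 and (3.2) in Case S, we have for every $L$
$$U_t(x)\le C_L\int_{\Sigma_t}\omega_L(t,s)^{-1}\int U_s(x\pi_su)(1+|u|)^{-L}du\,d\mu(s).$$
Let $b\ge Q/r$. Apply this at $xy$ and write $U_s=U_s^{1-r}U_s^r$. By (2.2), (2.4) and (2.5), for large $L$ the inner integral is at most
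$$C\rho_s(y)^{b(1-r)+Q}\,U_s^{*b}(x)^{1-r}\,m_s(U_s^r)(x).$$
Since $b(1-r)+Q\le b$ and $\rho_s\le\kappa(t,s)\rho_t$, it follows that for every $L>0$
$$U_t^{*b}(x)\le C_{b,L}\int_{\Sigma_t}\omega_L(t,s)^{-1}\,U_s^{*b}(x)^{1-r}\,m_s(U_s^r)(x)\,d\mu(s).$$

Set
$$V_{b,L}(t,x)=\sup_{s\in\Sigma_t}\frac{U_s^{*b}(x)}{\omega_L(t,s)},\qquad \mathcal I_L(t,x)=\int_{\Sigma_t}\frac{m_s(U_s^r)(x)}{\omega_L(t,s)^{r}}\,d\mu(s).$$
We have $\omega_L(t,s)\le\omega_L(t,t')\omega_L(t',s)$, and $\Sigma_{t'}\subset\Sigma_t$ for $t'\in\Sigma_t$. So the last inequality gives $V_{b,L}\le C_{b,L}V_{b,L}^{1-r}\mathcal I_L$. Thus
$$V_{b,L}(t,x)<\infty\quad\Longrightarrow\quad U_t^{*b}(x)^r\le C_{b,L}\,\mathcal I_L(t,x). \tag{4.1}$$

By (2.7) and (2.2), $V_{b,L}$ is finite everywhere when $b$ and $L$ are large, depending on $f$. For such $b$ and $L\ge Q/r+1/k$, (4.1) and (2.4) give, for $t'\in\Sigma_t$,
$$U_{t'}(xy)^r\le C_f\,\mathcal I_L(t',xy)\le C_f\,\rho_{t'}(y)^Q\,\mathcal I_{1/k}(t',x)\le C_f\,\rho_{t'}(y)^Q\,\omega_{1/k}(t,t')^r\,\mathcal I_{1/k}(t,x).$$
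So $V_{Q/r,1/k}(t,x)$ is finite whenever $\mathcal I_{1/k}(t,x)$ is. Now (4.1) with $b=Q/r$ and $L=1/k$ proves the lemma. ∎

**Proposition 8.** *Part 1 of the Theorem holds.*

*Proof.* Let $M^df$ be the supremum of $|\Phi_tf|$ over dyadic $t$. By (2.6), $M^df\le M^+f\le M^*f\le C\mathcal G_nf$.

Conversely, every bump of positive scale can be rescaled to a comparable dyadic scale. So for large $n$, (3.1), Lemma 7 and (2.4) give
$$\mathcal G_nf\le C\sup_sU_s^*\le C\big(\mathcal M((M^df)^r)\big)^{1/r}.$$
Apply (F1) and Lemma 3. ∎

In Case S put $S^*_\psi f=\big(\int(U_t^*)^2d\mu\big)^{1/2}$.

**Proposition 9.** *If $f$ vanishes at infinity, then $g_\psi f$, $S_\psi f$ and $S^*_\psi f$ have equivalent $L^p(w)$ quasi-norms. Up to equivalence, these do not depend on the Calderón systems or on $\Lambda$.*

*Proof.* Clearly $g_\psi f\le S^*_\psi f$ and $S_\psi f\le S_\psi^*f$. Lemma 7 and Young's inequality on the group $\Lambda^k$ give
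$$(S_\psi^*f)^r\le C\|m_s(U_s^r)\|_{L^{2/r}(d\mu(s))}.$$
By (2.4) and Jensen's inequality, $m_s(U_s^r)$ is at most $\mathcal M(U_s^r)$, and also at most $C\mathcal M\big((E_sU_s^2)^{r/2}\big)$. Now (F1) gives both reverse inequalities.

If $U'_t$ comes from other systems $\psi'$, then Lemma 6 and (3.2) give $U'_t\le C\int\Delta(t,s)^{-1/k}U_s^*\,d\mu(s)$. By Schur's test, $g_{\psi'}f\le CS^*_\psi f$. ∎

## 5. Three inequalities from a random walk

Fix $i$ and a real $\chi\in C_c^\infty(N_i)$ with $\int\chi^2=1$. Let $\xi_l$, $l\in\mathbb Z$, be independent random elements of $N_i$ with densities $(\chi^2)_{2^{-l}}$. By (F3), the product $\eta_l=\xi_l\xi_{l+1}\cdots$ converges, and $\|\eta_l\|\le C2^{-l}$. The element $\eta_0=\xi_0\eta_1$ has a density $\varphi\in C_c^\infty$, and $\eta_l$ has density $\varphi_{2^{-l}}$.

For a fixed index $\alpha$ define
$$P_l=\langle\varphi\rangle_{2^{-l}},\qquad\mathsf P_l=T_{\eta_l^{-1}}P_l,\qquad \mathsf D_l=\mathsf P_{l+1}-\mathsf P_l,\qquad\mathsf Q_l=T_{\eta_l^{-1}}\langle D_\alpha\varphi\rangle_{2^{-l}} .$$
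These are $i$-letters of scale $2^{-l}$. Their amplitudes lie in a bounded subset of $C_c^\infty$ that is independent of $l$ and of the path. The amplitudes of $\mathsf D_l$ and $\mathsf Q_l$ have mean zero. Also
$$P_l=\langle\chi^2\rangle_{2^{-l}}P_{l+1},\qquad\langle D_\alpha\varphi\rangle_{2^{-l}}=\langle2\chi D_\alpha\chi\rangle_{2^{-l}}P_{l+1}. \tag{5.1}$$

Call $F$ *regular* if $F=Af$, where $f\in\mathcal S'$ and $A$ is a bump whose scale is positive in every coordinate except possibly the $i$-th. Any $i$-letter maps a regular $F$ to a smooth function.

**Lemma 10.** *There are a bounded sequence of mean-zero functions $\theta^\nu\in C_c^\infty(N_i)$ and summable numbers $c_\nu\geq0$ for which the following holds. Put*
$$\mathcal YF=\sum_\nu c_\nu\Big(\sum_{l\in\mathbb Z}|\langle\theta^\nu\rangle_{2^{-l}}F|^2\Big)^{r/2},$$
*and let $J$ be a positive integer.*

*(a) If $F$ is a finite vector of regular distributions, then*
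$$\sup_{l<J}|P_lF|^r\le CM_i\big(|P_JF|^r+\mathcal YF\big).$$

*(b) If the components of $F$ have the form $Af$, with $A$ of positive scale and $f$ vanishing at infinity, then*
$$\big\||F|^r\big\|_{L^q(w)}\le C\|\mathcal YF\|_{L^q(w)} .$$

*(c) If $F,H$ are scalar and regular, and $h\ge0$, then*
$$\int h\ \mathbb E\sum_{l=-J}^{J-1}|\mathsf Q_lF|^2|\mathsf P_lH|^2\le C\int M_ih\cdot\mathbb EZ,$$
*where*
$$Z=|\mathsf P_JF|^2|\mathsf P_JH|^2+\sum_{l=-J}^{J-1}\big(|\mathsf P_lF|^2+|\mathsf P_{l+1}F|^2\big)|\mathsf D_lH|^2 .$$

*The constants are independent of $J$ and of the length of the vector.*

*Proof.* Start the walk at a point $x$ at a time $l_0<J$, and put
$$X_l=x\xi_{l_0}\cdots\xi_{l-1},\qquad z=x\eta_{l_0}=X_l\eta_l .$$
Let $\mathbb E_l$ be conditional expectation given the $\xi_j$ with $j<l$, with $x$ fixed. By (5.1),
$$F_l:=P_lF(X_l)=\mathsf P_lF(z),\qquad l_0\le l\le J,$$
is a bounded martingale. Write $dF_l=F_{l+1}-F_l$. For each path, the map $x\mapsto z$ preserves Haar measure.

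*Step 1: Garsia's argument.* Suppose that $\beta_l\ge0$, $l_0\le l\le J$, are adapted, that $Z'\ge0$, and that $\mathbb E_j\sum_{l\ge j}\beta_l\le\mathbb E_jZ'$ for all $j$. We claim that
$$\mathbb E\Big[h(z)\sum_l\beta_l\Big]\le C\,\mathbb E\big[Z'\,M_ih(z)\big]. \tag{5.2}$$
We may assume that $h$ is bounded. Put $h_j^*=\max_{l_0\le l\le j}\mathbb E_lh(z)$ and $h^*_{l_0-1}=0$. The left side of (5.2) is at most
$$\mathbb E\sum_lh_l^*\beta_l=\mathbb E\sum_j(h_j^*-h_{j-1}^*)\sum_{l\ge j}\beta_l\le\mathbb E[h_J^*Z'].$$
Finally, $\mathbb E_lh(z)=\mathsf P_lh(z)\le CM_ih(z)$.

*Step 2: construction of $\mathcal Y$.* Let $\mathcal B$ be the set of amplitudes, at scale $1$, of the operators $T_{y^{-1}}(T_vP_1-P_0)$ with $y\in\operatorname{supp}\varphi$ and $v\in\operatorname{supp}\chi$. This is a bounded set of mean-zero functions in $C_c^\infty$. Put
$$\sigma F=\Big(\sum_l\sup_{\theta\in\mathcal B}|\langle\theta\rangle_{2^{-l}}F|^2\Big)^{1/2}.$$
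Each $|dF_l|$ is at most $\sigma F(z)$, and so is $\mathfrak s=(\sum_l\mathbb E_l|dF_l|^2)^{1/2}$.

Expand each $\theta\in\mathcal B$ in a Fourier series $\sum\widehat\theta(\nu)e_\nu$ on a large cube. Let $\chi_0$ be a cutoff supported in the cube and equal to $1$ on all the supports. Since $\int\theta=0$,
$$\theta=\sum_\nu\widehat\theta(\nu)e'_\nu,\qquad e'_\nu=\chi_0e_\nu-\chi^2\int\chi_0e_\nu .$$
The numbers $\epsilon_\nu=\sup_{\mathcal B}|\widehat\theta(\nu)|$ decrease rapidly. With $\theta^\nu=\epsilon_\nu^{1/2}e'_\nu$ and $c_\nu=\epsilon_\nu^{r/2}$, we obtain $(\sigma F)^r\le\mathcal YF$.

*Step 3: proof of (a) and (b).* Stop the martingale just before the predictable sum defining $\mathfrak s^2$ exceeds $\lambda^2$. Doob's inequality gives
$$\mathbb P\big(\max_l|F_l-F_{l_0}|>\lambda\big)\le\mathbb P(\mathfrak s>\lambda)+\lambda^{-2}\,\mathbb E\min(\mathfrak s,\lambda)^2.$$
Integrate against $r\lambda^{r-1}d\lambda$. The same argument applies conditionally from any time $j$, so
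$$\mathbb E_j\max_{j\le l\le J}|F_l-F_j|^r\le C\,\mathbb E_j\mathcal YF(z). \tag{5.3}$$
In particular,
$$|P_{l_0}F(x)|^r\le\mathbb E|P_JF(X_J)|^r+C\,\mathbb E\,\mathcal YF(z).$$
Both $x^{-1}X_J$ and $x^{-1}z$ have densities that are bounded by $\sup(\chi^2)_{2^{-l_0}}$ and supported in a ball of radius $C2^{-l_0}$. This proves (a).

For (b), let $\beta_j$ be the increments of $\max_{l\le j}|F_l-F_{l_0}|^r$. Since $r<1$,
$$\sum_{l\ge j}\beta_l\le|dF_{j-1}|^r+\max_{l\ge j}|F_l-F_j|^r,$$
the first term being absent when $j=l_0$. By (5.3), Step 1 applies with $Z'=C\mathcal YF(z)$. Integrating over $x$ and changing variables to $z$ gives
$$\int h\ \mathbb E|\mathsf P_JF-\mathsf P_{l_0}F|^r\le C\int\mathcal YF\cdot M_ih .$$
As $J\to\infty$, $\mathsf P_JF\to F$ pointwise by continuity. As $l_0\to-\infty$, $\mathsf P_{l_0}F\to0$ pointwise by (2.7). Fatou's lemma, duality and (F1) now give (b).

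*Step 4: proof of (c).* Take $l_0=-J$ and write
$$F_{l+1}H_{l+1}-F_lH_l=H_l\,dF_l+F_{l+1}\,dH_l .$$
The conditional mean of this expression is $\mathbb E_l(dF_l\,dH_l)$. Hence
$$\begin{aligned}\mathbb E_l|F_{l+1}H_{l+1}|^2-|F_lH_l|^2&\ge\mathbb E_l\big[\,|H_ldF_l+F_{l+1}dH_l|^2-2|H_ldF_l|\,|F_ldH_l|\,\big]\\&\ge\tfrac14|H_l|^2\,\mathbb E_l|dF_l|^2-\mathbb E_l\big[(4|F_l|^2+|F_{l+1}|^2)|dH_l|^2\big].\end{aligned}$$
By (5.1), the identity $\int\chi D_\alpha\chi=0$ and Cauchy–Schwarz,
$$|\mathsf Q_lF(z)|^2=|\langle D_\alpha\varphi\rangle_{2^{-l}}F(X_l)|^2\le4\|D_\alpha\chi\|_2^2\ \mathbb E_l|dF_l|^2 .$$
Put $\beta_l=|\mathsf Q_lF(z)|^2|H_l|^2$ for $l<J$, and $\beta_J=0$. These variables are adapted, and telescoping gives $\mathbb E_j\sum_{l\ge j}\beta_l\le C\mathbb E_jZ(z)$. Apply (5.2) and integrate over $x$. ∎

We take independent walks on $N_1,\dots,N_k$, and indicate the subgroup by a superscript when needed.

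## 6. The square function controls the maximal function

We first define a class of operators that is stable under the commutators we shall meet. Fix $J$. For $\mathbf j\in\mathbb Z^i$ write $2^{-\mathbf j}=(2^{-j_1},\dots,2^{-j_i},0,\dots,0)$.

**Definition.** A *family of level $i$* is a collection $B=(B_{\mathbf j})$, indexed by a subset of $\mathbb Z^i$, together with a set $I\subset\{1,\dots,i\}$, satisfying two conditions.

* **(B1)** Each $B_{\mathbf j}$ is a sum of boundedly many words. Each word consists of exactly one $m$-letter for every $m\le i$, in some order. That letter has scale $2^{-j_m}$. Its amplitude lies in a bounded subset of $C_c^\infty$ and has mean zero if $m\in I$.
* **(B2)** $B_{\mathbf j}=O_{2^{-\mathbf j}}(2^{-d(\mathbf j)})$, where
$$d(\mathbf j)=\max_{m\le i}\operatorname{dist}\big(j_m,\{J\}\cup\{j_{m'}:m'\in I\}\big).$$

The family of level $0$ is the identity operator. The constants below depend on the bounds in (B1) and (B2), but not on $J$ or on the index set. By monotone convergence we may therefore assume that the index set is finite when proving an estimate.

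**Lemma 11.** *Let $B$ have level $i-1$. Let $\Theta_l$ be $i$-letters of scale $2^{-l}$ with amplitudes bounded in $C_c^\infty$, and put $c(\mathbf j,l)=\max_{m<i}2^{-|l-j_m|}$. The following, indexed by $(\mathbf j,l)$, are families of level $i$:*

1. *$\Theta_lB_{\mathbf j}$, with $l=J$ only;*
2. *$\Theta_lB_{\mathbf j}$, if the amplitudes of all $\Theta_l$ have mean zero;*
3. *$c(\mathbf j,l)\,\Theta_lB_{\mathbf j}$;*
4. *$[B_{\mathbf j},\Theta_l]$.*

*For $i=1$ the commutators vanish, and the last two families are omitted.*

*Proof.* Add $i$ to $I$ in case 2, and keep $I$ otherwise. Then (B1) is clear. In cases 1 and 2 we have $d(\mathbf j,l)\le d(\mathbf j)$, and (B2) follows from Lemma 1(a). In cases 3 and 4, Lemma 1(a) and (c) give the bound $c(\mathbf j,l)2^{-d(\mathbf j)}$. By the triangle inequality this is at most $2^{-d(\mathbf j,l)}$. ∎

**Proposition 12.** *If $B$ has level $k$ and $f$ vanishes at infinity, then*
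$$\Big\|\Big(\sum_{\mathbf j}|B_{\mathbf j}f|^2\Big)^{1/2}\Big\|_{L^p(w)}\le C\|g_\psi f\|_{L^p(w)} .$$

*Proof.* Apply Lemma 10(b) successively for $i=k,\dots,1$, using monotone convergence at each stage. In view of Proposition 9, it then suffices to prove
$$\Big(\sum_{t\text{ dyadic}}\ \sum_{\mathbf j}|\Theta_tB_{\mathbf j}f|^2\Big)^{1/2}\le CS^*_\psi f, \tag{6.1}$$
uniformly for $\Theta_t=\langle\theta^1\rangle_{t_1}\cdots\langle\theta^k\rangle_{t_k}$ with mean-zero amplitudes in bounded sets.

Consider $W=\Theta_tB_{\mathbf j}\tilde\Psi^\gamma_s$ at the scale $\bar t=t\vee2^{-\mathbf j}\vee s$. By Lemma 1, (B1) and (B2), we have $W=O_{\bar t}(c)$ for each of the following values of $c$, with $L$ arbitrary:
$$(s_m/\bar t_m)^L\ \ (m\le k),\qquad t_m/\bar t_m\ \ (m\le k),\qquad2^{-j_m}/\bar t_m\ \ (m\in I),\qquad2^{-d(\mathbf j)} .$$
Take their geometric mean and rescale to $s$. The bounds of the first kind supply an arbitrary negative power of $\kappa(\bar t,s)$, which absorbs the cost of rescaling. With $\epsilon=1/(3k+1)$ we obtain
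$$W=O_s\Big(\Delta(t,s)^{-\epsilon}\ 2^{-\epsilon d(\mathbf j)}\prod_{m\in I}2^{-\epsilon|j_m+\log_2s_m|}\Big).$$

For fixed $(j_m)_{m\in I}$ there are at most $C(1+D)^k$ indices $\mathbf j$ with $d(\mathbf j)\le D$. So the product of the last two factors is summable in $\mathbf j$, uniformly in $s$ and $J$. Lemma 6 now gives
$$\sum_{\mathbf j}|\Theta_tB_{\mathbf j}f|\le C\int\Delta(t,s)^{-\epsilon}\,U_s^*\,d\mu(s),$$
and (6.1) follows from Schur's test. ∎

**Proposition 13.** *If $f$ vanishes at infinity and $n$ is large, then $\|\mathcal G_nf\|_{L^p(w)}\le C\|g_\psi f\|_{L^p(w)}$.*

*Proof.* For a family $B$ of level $i$ put
$$K_i(B)=\Big\|\sup_{l_{i+1},\dots,l_k<J}\Big(\sum_{\mathbf j}|B_{\mathbf j}P^{i+1}_{l_{i+1}}\cdots P^k_{l_k}f|^2\Big)^{r/2}\Big\|_{L^q(w)} .$$
We show that $K_i(B)\le C\|g_\psi f\|_{L^p(w)}^r$ by downward induction on $i$. The case $i=k$ is Proposition 12.

Let $B$ have level $i-1$, and write $f'=P^{i+1}_{l_{i+1}}\cdots P^k_{l_k}f$. Then
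$$B_{\mathbf j}P^i_lf'=P^i_lB_{\mathbf j}f'+[B_{\mathbf j},P_l^i]f' .$$
For the first term, apply Lemma 10(a) to the vector $(B_{\mathbf j}f')_{\mathbf j}$. That estimate is pointwise, so the supremum over $l_{i+1},\dots,l_k$ can be moved inside $M_i$. For the second term, bound the supremum over $l$ by the $\ell^2$ sum. By (F1),
$$K_{i-1}(B)\le CK_i(P^i_JB_{\mathbf j})+C\sum_\nu c_\nu K_i\big(\langle\theta^\nu\rangle_{2^{-l}}B_{\mathbf j}\big)+K_i\big([B_{\mathbf j},P^i_l]\big).$$
By Lemma 11 all these families have level $i$, uniformly in $\nu$. This completes the induction.

At level $0$, letting $J\to\infty$ bounds the dyadic radial maximal function formed with $\varphi^1,\dots,\varphi^k$. Apply Proposition 8. ∎

## 7. The maximal function controls the square function

On each $N_i$ consider the functions $\iota_{y^{-1}}*D_\alpha\varphi$ with $y\in\operatorname{supp}\varphi$. Give the parameter $\gamma=(\alpha,y)$ counting measure times $\varphi(y)\,dy$. By Lemma 5 this is a dyadic Calderón system, with partners $\tilde\psi^\alpha*\iota_y$. Since the walks are independent, its square function $g_\circ$ satisfies
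$$(g_\circ f)^2=\sum_{\alpha_1,\dots,\alpha_k}\mathbb E\sum_{l\in\mathbb Z^k}|\mathsf Q^1_{l_1}\cdots\mathsf Q^k_{l_k}f|^2, \tag{7.1}$$
where $\mathsf Q^i$ is formed with the index $\alpha_i$.

**Proposition 14.** *For every $f\in\mathcal S'$ and every $n$, $\|g_\circ f\|_{L^p(w)}\le C\|\mathcal G_nf\|_{L^p(w)}$.*

*Proof.* Assume that the right side is finite. Fix $\lambda>0$, the integer $J$ and the indices $\alpha_i$. Put
$$\Omega=\{\mathcal G_nf>\lambda\},\qquad \mathcal E_\lambda=\|\min(\mathcal G_nf,\lambda)\|_{L^{2q}(w)}^2 .$$
Let $B$ be a family of level $i$, and let $A_{\mathbf j}=O_{2^{-\mathbf j}}(1)$ be bumps with the same index set. Define
$$\mathcal T_i(A,B)=\Big\|\,\mathbb E\sum_{\mathbf j}\ \sum_{-J\le l_{i+1},\dots,l_k<J}\big|A_{\mathbf j}\mathsf Q^{i+1}_{l_{i+1}}\cdots\mathsf Q^k_{l_k}f\big|^2\,\big|B_{\mathbf j}\mathsf P^{i+1}_{l_{i+1}}\cdots\mathsf P^k_{l_k}1_{\Omega^c}\big|^2\Big\|_{L^q(w)} ,$$
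where the expectation is over the walks $i+1,\dots,k$. We prove by downward induction on $i$ that
$$\mathcal T_i(A,B)\le C\mathcal E_\lambda . \tag{7.2}$$

*The case $i=k$.* By (B1) and (2.2), the kernel of $B_{\mathbf j}$ is supported in $R_{C2^{-\mathbf j}}$. For $y$ in that set, (2.6) gives
$$|A_{\mathbf j}f(x)|\le C\mathcal G_nf(xy). \tag{7.3}$$

Suppose first that $I=\emptyset$. Then (7.3), (B2) and (2.5) give
$$|A_{\mathbf j}f|\,|B_{\mathbf j}1_{\Omega^c}|\le C\,2^{-\max_m|j_m-J|}\,\mathcal M(1_{\Omega^c}\mathcal G_nf).$$
Square, sum over $\mathbf j$, and apply (F1) to obtain (7.2).

Suppose now that $I\neq\emptyset$. Then $B_{\mathbf j}$ annihilates constants. If $B_{\mathbf j}1_{\Omega^c}(x)\ne0$, then (7.3) applies with some $xy\notin\Omega$. Hence
$$|A_{\mathbf j}f|\,|B_{\mathbf j}1_{\Omega^c}|\le C\lambda\,|B_{\mathbf j}1_\Omega| .$$
We have $w(\Omega)<\infty$ and $\mathcal G_{Q+1}1_\Omega\le C\mathcal M1_\Omega\in L^{2q}(w)$. So $1_\Omega$ vanishes at infinity, by Lemma 3. Apply Proposition 12 with exponent $2q$ and the systems $\psi=(D_\alpha\varphi)_\alpha$, and then apply (F2) $k$ times:
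$$\Big\|\Big(\sum_{\mathbf j}|B_{\mathbf j}1_\Omega|^2\Big)^{1/2}\Big\|_{L^{2q}(w)}\le C\|g_\psi1_\Omega\|_{L^{2q}(w)}\le C\|1_\Omega\|_{L^{2q}(w)} .$$
Since $\lambda1_\Omega\le\min(\mathcal G_nf,\lambda)$, this proves (7.2) for $i=k$.

*The inductive step.* Let $A,B$ have level $i-1$. Omit the superscript $i$, and put
$$F=\mathsf Q^{i+1}_{l_{i+1}}\cdots\mathsf Q^k_{l_k}f,\qquad H=\mathsf P^{i+1}_{l_{i+1}}\cdots\mathsf P^k_{l_k}1_{\Omega^c}.$$
Then
$$\begin{aligned}|A_{\mathbf j}\mathsf Q_lF|\,|B_{\mathbf j}\mathsf P_lH|\le{}&|A_{\mathbf j}\mathsf Q_lF|\,\big|[B_{\mathbf j},\mathsf P_l]H\big|+\big|[A_{\mathbf j},\mathsf Q_l]F\big|\,|\mathsf P_lB_{\mathbf j}H|\\&+|\mathsf Q_lA_{\mathbf j}F|\,|\mathsf P_lB_{\mathbf j}H| .\end{aligned}$$

For the third term, fix the walks $i+1,\dots,k$ and apply Lemma 10(c) to the regular distributions $A_{\mathbf j}F$ and $B_{\mathbf j}H$. Sum over the remaining indices and average over those walks. Then take the supremum over $h\geq 0$ in the unit ball of $L^{q'}(w^{1-q'})$, using (F1).

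In all three terms, move the expectation over the $i$-th walk outside the $L^q(w)$ norm by Minkowski's inequality. The result is
$$\mathcal T_{i-1}(A,B)\le C\,\mathbb E\sum\mathcal T_i(A',B'),$$
where the expectation is over the $i$-th walk and $(A',B')$ runs through the five pairs
$$\big(A_{\mathbf j}\mathsf Q_l,\ [B_{\mathbf j},\mathsf P_l]\big),\qquad\big(c(\mathbf j,l)^{-1}[A_{\mathbf j},\mathsf Q_l],\ c(\mathbf j,l)\mathsf P_lB_{\mathbf j}\big),$$
$$(\mathsf P_JA_{\mathbf j},\ \mathsf P_JB_{\mathbf j}),\qquad(\mathsf P_lA_{\mathbf j},\ \mathsf D_lB_{\mathbf j}),\qquad(\mathsf P_{l+1}A_{\mathbf j},\ \mathsf D_lB_{\mathbf j}).$$
The first two pairs are absent when $i=1$. In every pair, the first entry is $O_{2^{-(\mathbf j,l)}}(1)$ by Lemma 1(a) and (c), and the second entry is a family of level $i$ by Lemma 11. All bounds are uniform in the path. This proves (7.2).

*Conclusion.* For every path and every $l$,
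$$\mathsf P^1_{l_1}\cdots\mathsf P^k_{l_k}1_{\Omega^c}\ge1-C_0\mathcal M1_\Omega .$$
The right side is at least $\frac12$ outside $\tilde\Omega=\{\mathcal M1_\Omega>1/(2C_0)\}$, and $w(\tilde\Omega)\le Cw(\Omega)$ by (F1).

Use (7.2) at level $0$, let $J\to\infty$, and sum over the $\alpha_i$. By (7.1),
$$\int_{\tilde\Omega^c}(g_\circ f)^{2q}\,w\le C\int\min(\mathcal G_nf,\lambda)^{2q}\,w .$$
Chebyshev's inequality and the bound for $w(\tilde\Omega)$ give
$$w\{g_\circ f>\lambda\}\le C\lambda^{-2q}\int\min(\mathcal G_nf,\lambda)^{2q}\,w .$$
Multiply by $p\lambda^{p-1}$ and integrate over $\lambda>0$. Since $0<p<2q$, the right side becomes $C\|\mathcal G_nf\|_{L^p(w)}^p$. ∎

**Proof of the Theorem.** Part 1 is Proposition 8. If $f$ vanishes at infinity, then Propositions 13, 9 and 14 give
$$\|\mathcal G_nf\|_{L^p(w)}\lesssim\|g_\psi f\|_{L^p(w)}\approx\|S_\psi f\|_{L^p(w)}\approx\|g_\circ f\|_{L^p(w)}\lesssim\|\mathcal G_nf\|_{L^p(w)} .$$
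Together with Part 1 and Lemma 3, this proves Part 2. ∎
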